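\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,times}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\scrH}{\mathscr{H}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\renewcommand{\phi}{\varphi}

\begin{document}

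\title{A short proof of the lacunary theorem\\ for weak Pinsker filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Benzoni \cite{benzoni} proved that every weak Pinsker filtration on a Bernoulli system has a sub-sequence of product type. We give a short proof of this theorem, valid in finite and infinite entropy. The main step makes a binary i.i.d.\ process independent from a given factor of small entropy, by flipping a small proportion of its symbols with explicit probabilities. This replaces the construction on a Rokhlin tower that forms the bulk of the original proof.
\end{abstract}

\tableofcontents

\section{Introduction}

In 1970, Ornstein showed that entropy classifies Bernoulli shifts, and that their factors are again Bernoulli \cite{orn_finite, orn_infinite, orn_factors}. Five years later, Thouvenot \cite{thouvenot75} extended this theory to systems that are the direct product of a given factor and a Bernoulli shift. He then asked whether, in an ergodic system, one can always find such a factor with arbitrarily small entropy \cite{thouvenot77}. This is the \emph{weak Pinsker property}, which Austin \cite{austin} established in 2018.

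Repeated use of Austin's theorem produces factors $\F_0 \supset \F_{-1} \supset \cdots$ whose entropy tends to $0$, each one being the product of the next one and a Bernoulli shift. Benzoni \cite{benzoni} calls such a sequence a \emph{weak Pinsker filtration}, and studies it within the theory of dynamical filtrations of Lanthier and de la Rue \cite{lanthier}. The filtration is of \emph{product type} when the Bernoulli shifts that are split off can be chosen so that, together, they generate the system. The main theorem of \cite{benzoni}, whose ideas are credited there to discussions with Thouvenot, says that on a Bernoulli system this can always be achieved along a sub-sequence.

The difficulty is to show that a factor $\scrH$ of small entropy, over which the system is relatively Bernoulli, has a Bernoulli complement that almost contains a prescribed partition. In \cite[Lemma 3.7]{benzoni}, an approximate complement is built by renaming the columns of a Rokhlin tower. The construction combines the Shannon-McMillan-Breiman theorem, the extremality of Bernoulli processes and Hall's marriage lemma. Two perturbation results from \cite{thouvenot75} then make it exact.

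The purpose of this paper is to replace that construction with a direct computation. We approximate the partition using a binary i.i.d.\ process $\xi$ that has slightly less than full entropy. Since $\scrH$ has small entropy, it barely helps to predict $\xi_0$ from the past of $\xi$, and we cancel this small bias by flipping $\xi_0$ with a suitable probability. The result is \emph{exactly} i.i.d.\ and independent from $\scrH$. The flips are rare, so the entropy left unused by $\xi$ is enough to perform them inside the system. Besides Ornstein's theorems and standard entropy formulas, we quote two results of Thouvenot. One is the relative Sina\"{\i} theorem, in its purely qualitative form. The other is the second of the two perturbation results used in \cite{benzoni}. Neither of them involves a factor of small entropy.

Several ideas are borrowed. The reduction to an approximation statement and the final induction are those of \cite{benzoni}. Coupling a process with an i.i.d.\ one symbol by symbol, with an error controlled by entropy, goes back to Ornstein \cite{orn_book} and, with Pinsker's inequality, to Marton \cite{marton}. Tossing a biased coin by reading a random binary digit of its bias is classical (see \cite{knuth_yao}). Sina\"{\i}'s theorem is used as a source of random bits at selected times, for a different purpose, in \cite{kosloff_soo}. Finally, our Lemma \ref{lem:flip} is a special case of a known result, as we explain in Remark \ref{rmq:uniform}. Our contribution is its direct proof, and the observation that it can replace the tower construction.

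Section \ref{sect:tools} contains the definitions and the results we quote. In Section \ref{sect:main}, we state and prove Benzoni's result, which is Theorem \ref{thm:main}.

\section{Weak Pinsker filtrations and classical tools}
\label{sect:tools}

\subsection{Notation}

Throughout, $\bfX := (X, \A, \mu, T)$ is a \emph{dynamical system}: $T$ is an invertible measure-preserving map of the Lebesgue probability space $(X, \A, \mu)$. All relations between $\s$-algebras or random variables hold mod $\mu$. A \emph{factor} is a $\s$-algebra $\B \subset \A$ with $T^{-1}\B = \B$, and $\bfX/\B$ is the associated system. A random variable $\xi_0$ defines the \emph{process} $\xi := (\xi_n)_{n \in \bbZ}$, where $\xi_n := \xi_0 \circ T^n$, and the factor $\s(\xi)$. For $I \subset \bbZ$, we put $\xi_I := (\xi_n)_{n \in I}$. A process is \emph{binary} if $\xi_0$ takes values in $\{0, 1\}$.

If $\calP$ is a finite valued random variable and $\B$ is a $\s$-algebra, we write $\calP \preceq_\eps \B$ when $\mu(\calP \neq \calP') \leq \eps$ for some $\B$-measurable $\calP'$ with values in the same alphabet. If a sequence of $\s$-algebras $\B_i$ increases to a $\s$-algebra for which $\calP$ is measurable, then for every $\eps > 0$ we have $\calP \preceq_\eps \B_i$ for large $i$.

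\subsection{Reminders on entropy}

We use natural logarithms. We write $H$ for Shannon entropy, $h(\B)$ for the Kolmogorov-Sina\"{\i} entropy of a factor $\B$, and we set $h(\xi) := h(\s(\xi))$ and $h(\bfX) := h(\A)$. The function
$$\phi(t) := -t \log t - (1-t)\log(1-t)$$
maps $[0, 1]$ onto $[0, \log 2]$. The following facts are standard (see \cite{downarowicz, glasner}). If $\xi$ is i.i.d., then $h(\xi) = H(\xi_0)$. We have $h(\B \vee \C) \leq h(\B) + h(\C)$, with equality if $\B$ and $\C$ are independent. For a factor $\scrH$ and a finite valued process $\xi$,
\begin{equation} \label{eq:cond_entropy}
h(\scrH \vee \s(\xi)) = h(\scrH) + H\big(\xi_0 \mid \scrH \vee \s(\xi_{]-\infty, 0[})\big).
\end{equation}

Lastly, let $\bfX$ be ergodic of finite entropy, let $\G$ be a factor and let $E \in \G$ have positive measure. The first return map $T_E$ and the measure $\mu(\cdot \mid E)$ define an ergodic system $\bfX_E$, and the trace $\G_E$ of $\G$ on $E$ is a factor of it. Abramov's formula \cite{abramov}, applied to $\bfX$ and to $\bfX/\G$, gives
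\begin{equation} \label{eq:abramov}
h(\bfX_E) - h(\G_E) = \frac{h(\bfX) - h(\G)}{\mu(E)},
\end{equation}
where the entropies on the left are those of $T_E$.

\subsection{The theorems of Ornstein and Thouvenot}

\begin{defi}
A factor is \emph{Bernoulli} if it is generated by an i.i.d.\ process (possibly constant), and $\bfX$ is Bernoulli if $\A$ is. Given factors $\scrH \subset \G$, a \emph{Bernoulli complement} of $\scrH$ in $\G$ is a Bernoulli factor $\B$, independent from $\scrH$, such that $\G = \scrH \vee \B$. When there is one, $\G$ is \emph{relatively Bernoulli} over $\scrH$.
\end{defi}

Two independent i.i.d.\ processes form an i.i.d.\ process of pairs, so being relatively Bernoulli is a transitive relation. Here are the three theorems we quote.

\begin{thm}[Ornstein \cite{orn_finite, orn_infinite, orn_factors, orn_book}] \label{thm:ornstein}
Bernoulli systems of equal entropy are isomorphic. Every factor of a Bernoulli system is Bernoulli.
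\end{thm}

\begin{thm}[Relative Sina\"{\i} theorem, Thouvenot \cite{thouvenot75}] \label{thm:sinai}
Let $\bfX$ be ergodic of finite entropy, $\G$ a factor, and $\rho$ a probability measure on a finite or countable set. If $H(\rho) \leq h(\bfX) - h(\G)$, then $\bfX$ carries an i.i.d.\ process with marginal $\rho$ that is independent from $\G$.
\end{thm}

\begin{thm}[Thouvenot {\cite[Proposition 3]{thouvenot75}}] \label{thm:thouvenot}
Let $\bfX$ be ergodic of finite entropy, with $\A$ relatively Bernoulli over a factor $\scrH$. Let $\zeta$ be a finite valued i.i.d.\ process, independent from $\scrH$, with $h(\zeta) = h(\bfX) - h(\scrH)$. For every $\eps > 0$, there is an i.i.d.\ process $\tilde\zeta$ on the same alphabet such that $\mu(\tilde\zeta_0 \neq \zeta_0) \leq \eps$ and $\s(\tilde\zeta)$ is a Bernoulli complement of $\scrH$ in $\A$.
\end{thm}

Theorem \ref{thm:sinai} is recalled, for arbitrary alphabets, in the introduction of \cite{seward}. Theorem \ref{thm:thouvenot} is recalled in \cite[Proposition 3.9]{benzoni}, in terms of a finite generator of $\scrH$ and a finite i.i.d.\ generator of a complement. These exist by Krieger's theorem \cite{krieger} and Theorem \ref{thm:ornstein}.

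\subsection{Weak Pinsker filtrations}

\begin{defi}[\cite{benzoni}]
A \emph{weak Pinsker filtration} on $\bfX$ is an increasing sequence of factors $\F := (\F_n)_{n \leq 0}$ such that
\begin{itemize}
\item $\F_0 = \A$, and $\F_{n}$ is relatively Bernoulli over $\F_{n-1}$ for all $n \leq 0$,
\item $h(\F_n) \to 0$ as $n \to -\infty$.
\end{itemize}
It is of \emph{product type} if there are mutually independent factors $(\B_n)_{n \leq 0}$ with $\F_n = \bigvee_{j \leq n} \B_j$ for all $n \leq 0$.
\end{defi}

By transitivity, $\F_{n'}$ is relatively Bernoulli over $\F_n$ whenever $n < n'$. So, for any integers $0 = n_0 > n_{-1} > \cdots$, the sub-sequence $(\F_{n_k})_{k \leq 0}$ is again a weak Pinsker filtration.

\section{Product type sub-sequences on Bernoulli systems}
\label{sect:main}

This section is devoted to the following result, in which the entropy may be infinite.

\begin{thm}[Benzoni {\cite[Theorem 3.1]{benzoni}}] \label{thm:main}
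Let $\F := (\F_n)_{n \leq 0}$ be a weak Pinsker filtration on a Bernoulli system $\bfX$. There are integers $0 = n_0 > n_{-1} > \cdots$ such that $(\F_{n_k})_{k \leq 0}$ is a weak Pinsker filtration of product type.
\end{thm}

As observed in \cite{benzoni}, this is a dynamical counterpart of Vershik's lacunary isomorphism theorem (see \cite{emery}). We derive it from a version of \cite[Proposition 3.2]{benzoni}. Since the entropy of $\F_n$ tends to $0$, we only need that statement in entropy at most $\log 2$, where we can work with binary processes.

\begin{prop} \label{prop:main}
Let $\bfX$ be a Bernoulli system with $h(\bfX) \leq \log 2$, let $\Q$ be a finite valued random variable and let $\eps > 0$. There is $\delta > 0$ with the following property. If $\A$ is relatively Bernoulli over a factor $\scrH$ with $h(\scrH) \leq \delta$, then $\scrH$ has a Bernoulli complement $\B$ in $\A$ such that $\Q \preceq_\eps \B$.
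\end{prop}

\subsection{Two lemmas on coin tossing}

\begin{defi}
Let $\G$ be a factor and let $f : X \to [0, 1]$ be $\G$-measurable. A binary process $\theta$ is a \emph{coin of bias $f$ over $\G$} if, conditionally on $\G$, the variables $\theta_n$ are independent and $\theta_n = 1$ with probability $f \circ T^n$. Equivalently, by inclusion-exclusion,
\begin{equation} \label{eq:coin}
\bbE\Big[\prod_{n \in I} \theta_n \,\Big|\, \G\Big] = \prod_{n \in I} f \circ T^n \quad \text{for every finite non-empty } I \subset \bbZ.
\end{equation}
\end{defi}

In particular, a coin of constant bias over $\G$ is just a binary i.i.d.\ process independent from $\G$.

Our first lemma says that a little spare entropy is enough to toss any coin of small average bias. To toss a coin once, we can draw an integer $J$ equal to $j \geq 1$ with probability $2^{-j}$, and read the $J$-th binary digit of the bias. This costs an entropy of $2 \log 2$, which we cannot afford at every time, so we first confine the tosses to a set of small measure.

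\begin{lem} \label{lem:coin}
Let $\bfX$ be ergodic of finite entropy and let $c > 0$. There is $\eta > 0$ such that, for every factor $\G$ with $h(\G) \leq h(\bfX) - c$ and every $\G$-measurable $f : X \to [0, 1]$ with $\int f \, d\mu \leq \eta^2$, the system $\bfX$ carries a coin of bias $f$ over $\G$.
\end{lem}

\begin{proof}
Take $\eta \in \, ]0, 1/2[$ such that $\phi(\eta) + 4 \eta \log 2 \leq c$. Theorem \ref{thm:sinai} provides a coin $m$ of constant bias $\eta$ over $\G$. Set $\G' := \G \vee \s(m)$, so that $h(\bfX) - h(\G') \geq 4 \eta \log 2$, and define
$$E := \{f > \eta\} \cup \{m_0 = 1\}, \qquad
g := \begin{cases} f & \text{on } \{f > \eta\},\\ m_0 f / \eta & \text{on } \{f \leq \eta\}. \end{cases}$$
Both are $\G'$-measurable. The function $g$ takes values in $[0, 1]$ and vanishes outside $E$. By Markov's inequality, $\eta \leq \mu(E) \leq 2\eta$.

By \eqref{eq:abramov}, we have $h(\bfX_E) - h(\G'_E) \geq 2 \log 2$, which is the entropy of the law $(2^{-j})_{j \geq 1}$. Theorem \ref{thm:sinai}, applied to $\bfX_E$, gives a random variable $J$ on $E$ with this law, such that $(J \circ T_E^i)_{i \in \bbZ}$ is i.i.d.\ and independent from $\G'_E$. Expand $g = \sum_{j \geq 1} 2^{-j} g^{(j)}$ with $\G'$-measurable digits $g^{(j)} \in \{0, 1\}$, and set
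$$\theta_0 := g^{(J)} \text{ on } E, \qquad \theta_0 := 0 \text{ outside } E.$$

We claim that, for every finite non-empty $I \subset \bbZ$,
\begin{equation} \label{eq:coin_g}
\bbE\Big[\prod_{n \in I} \theta_n \,\Big|\, \G'\Big] = \prod_{n \in I} g \circ T^n.
\end{equation}
By stationarity, we may assume that $\min I = 0$. Both sides vanish outside the set $\bigcap_{n \in I} T^{-n}E$, which belongs to $\G'$ and is contained in $E$. On this set, $T^n x = T_E^{i_n(x)} x$ for $n \in I$, where the indices $i_n(x)$ are distinct and $\G'$-measurable. So there, given $\G'$, the variables $(J \circ T^n)_{n \in I}$ are independent with law $(2^{-j})_{j \geq 1}$. The left side of \eqref{eq:coin_g} is therefore $\prod_{n \in I} \sum_{j \geq 1} 2^{-j} g^{(j)} \circ T^n$, which proves the claim.

Finally, given $\G$, each $g \circ T^n$ is a function of $m_n$ alone, with mean $f \circ T^n$, and the $m_n$ are independent. Conditioning \eqref{eq:coin_g} on $\G$ thus gives \eqref{eq:coin}.
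\end{proof}

We now use such a coin to decide which symbols of an i.i.d.\ process to flip.

\begin{lem} \label{lem:flip}
Let $\bfX$ be ergodic of finite entropy, let $\xi$ be a binary i.i.d.\ process with $0 < h(\xi) < h(\bfX)$, and let $\eps > 0$. There is $\delta > 0$ such that, for every factor $\scrH$ with $h(\scrH) \leq \delta$, the system $\bfX$ carries a binary i.i.d.\ process $\zeta$, independent from $\scrH$, with $\mu(\zeta_0 \neq \xi_0) \leq \eps$.
\end{lem}

\begin{proof}
Let $c := (h(\bfX) - h(\xi))/2$, let $\eta$ be given by Lemma \ref{lem:coin}, and take $\delta := \min(c, \eta^4, \eps^2)$. Given $\scrH$, the factor $\G := \scrH \vee \s(\xi)$ satisfies $h(\G) \leq h(\bfX) - c$. Set
$$\K_n := \scrH \vee \s(\xi_{]-\infty, n[}), \qquad p := \bbE[\xi_0 \mid \K_0], \qquad r := \bbE[\xi_0] \in \, ]0, 1[.$$

We first show that $p$ is close to $r$. By \eqref{eq:cond_entropy},
$$\int \phi(p) \, d\mu = h(\G) - h(\scrH) \geq \phi(r) - \delta.$$
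Since $\phi'' \leq -4$, we have $\phi(p) \leq \phi(r) + \phi'(r)(p - r) - 2(p-r)^2$, which is Pinsker's inequality. Integrating gives $\int (p-r)^2 d\mu \leq \delta/2$, and so
\begin{equation} \label{eq:pinsker}
\int |p - r| \, d\mu \leq \sqrt{\delta} \leq \min(\eta^2, \eps).
\end{equation}

The probability with which we flip $\xi_0$ is
$$f := \xi_0 \, \frac{(p-r)^+}{p} + (1 - \xi_0) \, \frac{(r-p)^+}{1-p},$$
with the convention $0/0 = 0$. This function is $\K_1$-measurable, takes values in $[0, 1]$, and satisfies
\begin{equation} \label{eq:flips}
\bbE[\xi_0 f \mid \K_0] = (p-r)^+, \qquad \bbE[(1-\xi_0) f \mid \K_0] = (r-p)^+.
\end{equation}
Hence $\int f \, d\mu = \int |p-r| \, d\mu$. By \eqref{eq:pinsker} and Lemma \ref{lem:coin}, there is a coin $\theta$ of bias $f$ over $\G$. We define
$$\zeta_0 := \xi_0 + \theta_0 \mod 2,$$
so that $\mu(\zeta_0 \neq \xi_0) = \int f \, d\mu \leq \eps$.

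As $\xi$ is $\G$-measurable, $\zeta$ is a coin over $\G$, of bias $q := \xi_0 - \xi_0 f + (1 - \xi_0) f$. By \eqref{eq:flips},
$$\bbE[q \mid \K_0] = p - (p-r)^+ + (r-p)^+ = r.$$
So each $q \circ T^n$ is $\K_{n+1}$-measurable and has conditional mean $r$ given $\K_n$. For a finite set $I \subset \bbZ$, we condition on $\G$, and then on the $\K_n$, $n \in I$, in decreasing order. This yields
$$\bbE\Big[\prod_{n \in I} \zeta_n \,\Big|\, \scrH\Big] = \bbE\Big[\prod_{n \in I} q \circ T^n \,\Big|\, \scrH\Big] = r^{\# I}.$$
Thus $\zeta$ is a coin of constant bias $r$ over $\scrH$: it is i.i.d.\ and independent from $\scrH$.
\end{proof}

\begin{rmq} \label{rmq:uniform}
The point of Lemma \ref{lem:flip} is that $\delta$ is chosen before $\scrH$. In the form quoted in \cite[Proposition 3.8]{benzoni}, Thouvenot's perturbative version of Theorem \ref{thm:sinai} has a tolerance that may depend on the factor, so it does not give the lemma. The introduction of \cite{seward} states a stronger form, also attributed to \cite{thouvenot75}, in which the tolerance depends only on $\eps$ and on the size of the alphabet. Lemma \ref{lem:flip} is a special case of that form. The proof above uses neither of them.
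\end{rmq}

\subsection{Application of the lemmas}

\begin{proof}[Proof of Proposition \ref{prop:main}]
If $h(\bfX) = 0$, then $\A$ is trivial and there is nothing to prove. Otherwise, some geometric law on $\{1, 2, \dots\}$ has entropy $h(\bfX)$, and by Theorem \ref{thm:ornstein}, $\A$ is generated by an i.i.d.\ process $\gamma$ with this marginal. For $s \geq 2$, the i.i.d.\ process $(\min(\gamma_n, s))_{n \in \bbZ}$ generates a factor whose entropy lies in $]0, h(\bfX)[$. As this entropy is less than $\log 2$, the factor has a binary i.i.d.\ generator, again by Theorem \ref{thm:ornstein}. These factors increase to $\A$. We can therefore fix a binary i.i.d.\ process $\xi$ and an integer $N \geq 0$ such that
$$0 < h(\xi) < h(\bfX) \quad \text{and} \quad \Q \preceq_{\eps/2} \s(\xi_{[-N, N]}).$$
Set $\eps' := \eps/(4(2N+1))$, and let $\delta$ be given by Lemma \ref{lem:flip} for $\xi$ and $\eps'$.

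Let $\scrH$ be as in the statement. Lemma \ref{lem:flip} gives a binary i.i.d.\ process $\zeta$, independent from $\scrH$, with $\mu(\zeta_0 \neq \xi_0) \leq \eps'$. By Theorem \ref{thm:sinai}, there is a binary i.i.d.\ process $\zeta'$, independent from $\scrH \vee \s(\zeta)$, whose entropy is
$$h(\bfX) - h(\scrH \vee \s(\zeta)) = h(\bfX) - h(\scrH) - h(\zeta) \in [0, \log 2].$$
The pair $(\zeta, \zeta')$ is i.i.d., is independent from $\scrH$, and has entropy $h(\bfX) - h(\scrH)$. Theorem \ref{thm:thouvenot} turns it into a pair $(\tilde\zeta, \tilde\zeta')$ that generates a Bernoulli complement $\B$ of $\scrH$ in $\A$, with $\mu(\tilde\zeta_0 \neq \zeta_0) \leq \eps'$. Then
$$\mu\big(\tilde\zeta_{[-N, N]} \neq \xi_{[-N, N]}\big) \leq 2(2N+1)\eps' = \eps/2,$$
and hence $\Q \preceq_\eps \B$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
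Fix finite valued random variables $(\calP_i)_{i \geq 1}$ such that the $\s$-algebras $\s(\calP_i)$ increase to $\A$. By induction, we choose the integers $n_k$ and, for each $k \leq 0$, a Bernoulli complement $\B_k$ of $\F_{n_{k-1}}$ in $\F_{n_k}$. Writing $\C_k := \B_k \vee \cdots \vee \B_0$, we will ensure that
\begin{equation} \label{eq:induction}
\calP_{|k|} \preceq_{2^{k+1}} \C_k \quad \text{for all } k \leq -1.
\end{equation}
To start, put $n_0 := 0$, take $n_{-1} < 0$ with $h(\F_{n_{-1}}) \leq \log 2$, and let $\B_0$ be any Bernoulli complement of $\F_{n_{-1}}$ in $\A$.

Let $k \leq -1$, and suppose that $n_k, \dots, n_0$ and $\B_{k+1}, \dots, \B_0$ have been chosen. Then $\A = \F_{n_k} \vee \C_{k+1}$. Since $\F_{n_k}$ is generated by an increasing sequence of finite $\s$-algebras, there is a finite valued $\F_{n_k}$-measurable random variable $\Q$ with
$$\calP_{|k|} \preceq_{2^k} \s(\Q) \vee \C_{k+1}.$$
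The system $\bfX/\F_{n_k}$ is Bernoulli by Theorem \ref{thm:ornstein}, and its entropy is at most $\log 2$. Apply Proposition \ref{prop:main} to it, with $\Q$ and $\eps = 2^k$, and take $n_{k-1} < n_k$ such that $h(\F_{n_{k-1}})$ is at most the resulting $\delta$. We obtain a Bernoulli complement $\B_k$ of $\F_{n_{k-1}}$ in $\F_{n_k}$ with $\Q \preceq_{2^k} \B_k$. Replacing $\Q$ by its $\B_k$-measurable approximation gives \eqref{eq:induction}, which completes the induction.

Each $\B_k$ is independent from $\F_{n_{k-1}}$, which contains $\B_j$ for all $j < k$. So the factors $\B_k$ are mutually independent. For fixed $i$, the variable $\calP_i$ is a function of $\calP_{|k|}$ for all $k \leq -i$, so \eqref{eq:induction} shows that it is measurable with respect to $\bigvee_{k \leq 0} \B_k$. Hence $\bigvee_{k \leq 0} \B_k = \A = \F_{n_0}$.

It remains to identify $\F_{n_k}$ for $k \leq -1$. The factor $\D_k := \bigvee_{j \leq k} \B_j$ is contained in $\F_{n_k}$, the factor $\C_{k+1}$ is independent from $\F_{n_k}$, and $\D_k \vee \C_{k+1} = \A$. So every bounded $\F_{n_k}$-measurable function $u$ satisfies
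$$u = \bbE[u \mid \D_k \vee \C_{k+1}] = \bbE[u \mid \D_k].$$
Therefore $\F_{n_k} = \bigvee_{j \leq k} \B_j$, and the weak Pinsker filtration $(\F_{n_k})_{k \leq 0}$ is of product type.
\end{proof}

\end{document}
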